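\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\lip}{{\rm Lip}_\alpha}
\newcommand{\cmo}{{\rm CMO}_\alpha}
\newcommand{\osc}{\mathcal O_\alpha}
\newcommand{\com}{(T_{\Omega,\beta})_b^m}
\newcommand{\Tg}{T_{\Omega,\gamma}}
\newcommand{\alin}{A^{\rm lin}}
\newcommand{\cR}{\mathcal R}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Commutators with Lipschitz symbols]{Compactness of commutators with Lipschitz symbols: exact conditions on the kernel and the weight}
\author{Claude}
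\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_{\Omega,\beta}$ be a singular or fractional integral with homogeneous kernel $\Omega\in L^1(\sn)$, and let $\gamma=m\alpha+\beta$. For $1<p<q<\infty$ and two arbitrary weights, we show that the iterated commutators $\com$ are bounded from $L^p$ to $L^q$, uniformly over the unit ball of $\lip$, if and only if $\Tg$ is bounded. We then find a necessary and sufficient condition on $\Omega$ and on an $A_{p,q}$ weight for $\cmo$ to be the class of symbols of compact commutators. Guo, He, Wu and Yang had obtained this characterization for certain $\Omega\in L^r$ with $r>p'$. For $0<\alpha<1$ and $n\ge2$, the largest rearrangement invariant class of admissible kernels is the closure of $L^\infty$ in $L^{n/(n-\gamma),\infty}$. The weights admissible for this whole class are exactly those satisfying the $A_{p,q}$ condition uniformly on lines.
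\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $\Omega\in L^1(\sn)$ be complex-valued and extended to $\rn\setminus\{0\}$ with homogeneity zero. For $\beta\in[0,n)$ put $K_\beta(z):=\Omega(z)|z|^{\beta-n}$, and let $T_{\Omega,\beta}$ be the singular or fractional integral with kernel $K_\beta(x-y)$. Commuting it $m$ times with a function $b$ gives
\begin{equation}\label{e-com}
\com f(x)=\int_{\rn}(b(x)-b(y))^mK_\beta(x-y)f(y)\,dy.
\end{equation}
For smooth nonzero $\Omega$, $\beta=0$ and $m=1$, the classical results describe boundedness on $L^p$ by BMO \cite{CRW,Ja,Uc}, compactness on $L^p$ by CMO \cite{Uc}, and boundedness from $L^p$ to $L^q$, $p<q$, by a Lipschitz condition \cite{Ja}. This paper concerns the last range. Throughout,
\[
1<p<q<\infty,\qquad 0<\alpha\le1,\qquad m\in\mathbb Z^+,\qquad \gamma:=m\alpha+\beta<n.
\]
In the one-weight results we also assume
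\begin{equation}\label{e-sob}
1/q=1/p-\gamma/n.
\end{equation}

For a cube $Q$ with centre $c_Q$ and side length $l_Q$, let $b_Q$ be the mean of $b$ over $Q$, and set
\[
\osc(b;Q):=\frac1{l_Q^{\alpha}|Q|}\int_Q|b-b_Q|,\qquad
\|b\|_{\lip}:=\sup_{x\ne y}\frac{|b(x)-b(y)|}{|x-y|^\alpha}.
\]
By Meyers' theorem \cite{Me}, $\|b\|_{\lip}\sim\sup_Q\osc(b;Q)$ after $b$ is modified on a null set. We always use the continuous representative.

\begin{definition}
Write $Q\to\infty$ if $l_Q+l_Q^{-1}+|c_Q|\to\infty$. Set
\[
\rho_\alpha(b):=\limsup_{Q\to\infty}\osc(b;Q),\qquad
\cmo:=\{b\in\lip:\rho_\alpha(b)=0\}.
\]
A \emph{weight} is a measurable function with values in $(0,\infty)$. Write $\langle\omega\rangle_{t,Q}:=(|Q|^{-1}\int_Q\omega^t)^{1/t}$. A weight $\omega$ is in $A_{p,q}$ if
$\sup_Q\langle\omega\rangle_{q,Q}\langle\omega^{-1}\rangle_{p',Q}<\infty$.
\end{definition}

This is the space $\cmo$ of Guo, He, Wu and Yang \cite{GHWY}, with their three vanishing conditions written as one. Their main result \cite[Theorem 1.8]{GHWY} concerns the equivalence
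\begin{equation}\label{E}
\com:L^p(\omega^p)\to L^q(\omega^q)\ \text{is compact}\iff b\in\cmo.\tag{E}
\end{equation}

\begin{thmA}
Assume \eqref{e-sob}, $r'\in[1,p)$ and $\omega^{r'}\in A_{p/r',q/r'}$. Let $\Omega\in L^r(\sn)$ be real-valued, with mean zero if $\beta=0$. Suppose that on some open set $\Omega$ has one sign and is not a.e.\ zero. Then \eqref{E} holds, with $b$ real-valued if $m\ge2$.
\end{thmA}

The lower bounds have since been improved. Hyt\"onen \cite{Hy} removed the sign condition from the necessary conditions for boundedness of commutators of singular integrals. J.~Li and K.~Li \cite{LL} obtained the BMO lower bound for complex symbols and all $m$. Two-weight results of Bloom type are due to Hyt\"onen, Oikari and Sinko \cite{HOS} (boundedness and compactness, for $m=1$ and Dini continuous kernels) and to Lerner, Lorist and Ombrosi \cite{LLO} (upper bounds for all $m$, including rough singular integrals). For unbounded $\Omega$ and $\alpha>0$, Theorem A is the best characterization of compactness that we know of.

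The upper bound in Theorem A comes from the pointwise estimate $|\com f|\le\|b\|_{\lip}^mT_{|\Omega|,\gamma}|f|$, which discards the cancellation of $\Omega$. Our first result keeps this cancellation and is two-sided.

\begin{theorem}\label{t-trans}
For all $\Omega\in L^1(\sn)$ and all weights $u,v$,
\[
\sup_{\|b\|_{\lip}\le1}\|\com\|_{L^p(u^p)\to L^q(v^q)}\sim\|\Tg\|_{L^p(u^p)\to L^q(v^q)}.
\]
Infinite values are allowed, and the constants depend only on $n,m,\alpha,p,q$.
\end{theorem}

A rough kernel can obstruct compactness away from the diagonal. The following set records where this happens.

\begin{definition}
Given the two weighted spaces, let $\Sigma$ be the set of pairs $(x,y)$, $x\ne y$, such that $\chi_U\Tg\chi_V$ is not compact for any neighbourhoods $U$ of $x$ and $V$ of $y$.
\end{definition}

From now on, ``\eqref{E} holds'' means that it holds for every complex-valued $b\in L^m_{\rm loc}(\rn)$. We write $\|\cdot\|_e$ for the distance to the compact operators. Our main result is the following.

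\begin{theorem}\label{t-main}
Assume \eqref{e-sob}, and let $0\ne\Omega\in L^1(\sn)$. Let $\omega\in A_{p,q}$; if there is no open hemisphere on which $\Omega$ vanishes a.e., then $\omega$ may be any weight. Consider all operators from $L^p(\omega^p)$ to $L^q(\omega^q)$.
\begin{enumerate}[\rm(1)]
\item Suppose that $\Tg$ is bounded, and let $b\in L^m_{\rm loc}(\rn)$. Then $\com$ is bounded if and only if $b\in\lip$. It is compact if and only if
\[
b\in\cmo\quad\text{and}\quad b(x)=b(y)\ \text{ for all }(x,y)\in\Sigma.
\]
If $\Sigma=\emptyset$, then $\|\com\|_e\sim\rho_\alpha(b)^m$ for $b\in\lip$.
\item Let $\alpha<1$. Then \eqref{E} holds if and only if $\Tg$ is bounded and $\Sigma=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) Theorem \ref{t-main} contains Theorem A. Indeed, the weight there is in $A_{p,q}$ by H\"older's inequality, and $\|\Tg\|\ls\|\Omega\|_{L^r}$ by \cite{DL}. Truncating $\Omega$ and using Lemma \ref{l-approx}, we get $\Sigma=\emptyset$.

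(b) The space ${\rm CMO}_1$ consists of the constants \cite[Theorem 1.7]{GHWY}. So for $\alpha=1$, Proposition \ref{p-lower} gives \eqref{E} for all $0\ne\Omega\in L^1$ and $\omega\in A_{p,q}$.

(c) One-sided kernels need some assumption on $\omega$. Take $n=1$, $\Omega=\chi_{(0,\infty)}$, $\omega(x)=e^{-x}$, $b(x)=x$ and $\alpha<1$. Both $\Tg$ and $\com$ are bounded, because $e^{-t}(t^{\gamma-1}+t^{m+\beta-1})\ls t^{\gamma-1}$ for $t>0$. However, $b\notin\lip$.
\end{remark}

The criterion of Theorem \ref{t-main} leads to explicit optimal hypotheses. Put $s:=n/(n-\gamma)$. Under \eqref{e-sob} we have $1/s=1/p'+1/q$, so $s<p'$, whereas Theorem A requires $r>p'$.

\begin{definition}
Let $\sigma$ be surface measure on $\sn$. The space $L^{s,\infty}_0(\sn)$ consists of those $\Omega$ with $\lambda^s\sigma(\{|\Omega|>\lambda\})\to0$ as $\lambda\to\infty$. We write $\omega\in\alin_{p,q}$ if there is $C$ such that, for every $\theta\in\sn$, the restriction of $\omega$ to almost every line parallel to $\theta$ is in $A_{p,q}(\mathbb R)$ with constant at most $C$.
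\end{definition}

For instance, $|x|^a\in\alin_{p,q}$ when $-1/q<a<1/p'$.

\begin{theorem}\label{t-expl}
Assume \eqref{e-sob}, $n\ge2$ and $\alpha<1$.
\begin{enumerate}[\rm(1)]
\item Let $\omega\in\alin_{p,q}$. Then $\omega\in A_{p,q}$ and
$\|\Tg\|_{L^p(\omega^p)\to L^q(\omega^q)}\ls\|\Omega\|_{L^{s,\infty}}$.
Moreover, \eqref{E} holds for every nonzero $\Omega\in L_0^{s,\infty}(\sn)$.
\item If $\omega$ is a weight such that \eqref{E} holds for every nonzero $\Omega\in L^s(\sn)$, then $\omega\in\alin_{p,q}$.
\item Let $\omega\in A_{p,q}$ and $\Omega(\theta)=h(|\theta-e|)$, where $e\in\sn$ and $h\ge0$ is nonincreasing. If $\Omega\in L^1\setminus L_0^{s,\infty}$, then $\com$ is compact only for constant $b$.
\item For every nonzero $w\ge0$ in $L^1(\sn)$ there is a real $\Omega$ with $|\Omega|=w$ such that \eqref{E} holds for all $\omega\in A_{p,q}$.
\end{enumerate}
\end{theorem}

Every nonnegative integrable function has a rearrangement of the form $h(|\theta-e|)$. Hence $L^{s,\infty}_0$ is the largest rearrangement invariant class whose nonzero members all satisfy \eqref{E}. Part (4) shows that for an individual kernel no size condition beyond integrability is necessary. In particular, Theorem \ref{t-main} cannot be proved through the majorant $T_{|\Omega|,\gamma}$.

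\smallskip
\textbf{An example.} Let $n\ge2$, $\alpha<1$, $\omega=1$ and $\Omega(\theta)=|\theta-e|^{-(n-1)/s}$. Then $\com$ is bounded exactly when $b\in\lip$, but it is not compact for any nonzero $b\in C_c^\infty(\rn)$.
\smallskip

Our arguments are related to earlier work as follows.
\begin{enumerate}
\item Theorem \ref{t-trans} rests on a Schur multiplier estimate. Its starting point is the boundedness of triangular truncation for $p<q$ \cite{Be,CK}, and Lemma \ref{l-chain} adapts the halving argument of Christ and Kiselev to a tree. Rozendaal, Sukochev and Tomskova \cite{RST} used this truncation for divided differences of the absolute value, acting on operators from $\ell^p$ to $\ell^q$. Counterparts for Schatten classes are in \cite{PS,CGPT}.
\item We do not claim the necessity of $b\in\lip$ as new. It uses the Lebesgue point argument of \cite{Hy}, and for complex symbols it is a variant of \cite{LL}. The finite-dimensionality that we exploit also appears in \cite{Wu}. We give a proof because compactness requires a localized form.
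\item For $\Omega\in L^s$ and power weights, the bound for $\Tg$ goes back to Muckenhoupt and Wheeden \cite{MW71}. Muckenhoupt conditions on lines are familiar from the method of rotations.
\end{enumerate}

We do not obtain an explicit description of the weights admissible for all $\Omega\in L^r$ when $s<r<\infty$. Nor do we describe, in general, the symbols of compact commutators when $\Tg$ is unbounded.

Section \ref{s-trans} proves Theorem \ref{t-trans}. Sections \ref{s-nec} and \ref{s-suf} contain the necessity and sufficiency parts of Theorem \ref{t-main}. Section \ref{s-expl} proves Theorem \ref{t-expl}.

We end with some conventions. Cubes have sides parallel to the axes, and dyadic cubes are half-open. Given weights $u,v$, a \emph{test pair} consists of bounded, compactly supported functions $f,g$ with $fu\in L^p$ and $g/v\in L^{q'}$. It is \emph{normalized} if both norms equal $1$. Let $H(x,y)$ be locally integrable off the diagonal, as the kernel in \eqref{e-com} is for $b\in L^m_{\rm loc}$. The operator with kernel $H$ is called bounded (compact) if there is a bounded (compact) operator $S:L^p(u^p)\to L^q(v^q)$ such that
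\begin{equation}\label{e-rep}
\int g\,Sf=\langle H;f,g\rangle:=\iint H(x,y)f(y)g(x)\,dy\,dx
\end{equation}
for all test pairs with disjoint supports. By Lemma \ref{l-unique}, $S$ is unique, and for $b\in\lip$ it is given on test functions by the absolutely convergent integral \eqref{e-com}. No mean zero condition is needed when $\beta=0$.

\section{Boundedness of commutators by transference}\label{s-trans}

In this section $u,v$ are arbitrary weights, and the implicit constants depend only on $n,m,\alpha,p,q$. We first reduce sums over all cubes to sums along a chain of cubes. We then treat a chain by triangular truncation.

\subsection{Reduction to chains}
Put $\kappa:=1/p+1/q'$. Since $p<q$, we have $\kappa>1$. For a test pair let $\mu(E):=\int_E(|fu|^p+|g/v|^{q'})$. Then
\begin{equation}\label{e-mu}
\|\chi_Efu\|_p\,\|\chi_Eg/v\|_{q'}\le\mu(E)^\kappa.
\end{equation}

\begin{lemma}\label{l-unique}
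The operator $S$ in \eqref{e-rep} is unique. If $H\in L^1_{\rm loc}(\mathbb R^{2n})$, then \eqref{e-rep} holds for all test pairs.
\end{lemma}

\begin{proof}
Let $H\in L^1_{\rm loc}(\mathbb R^{2n})$. If $Q\ne Q'$ are dyadic cubes of side $2^{-j}$, then \eqref{e-rep} holds for $f\chi_Q$ and $g\chi_{Q'}$, as we see by exhausting the cubes from inside. So for $f,g$ the two sides of \eqref{e-rep} differ by at most
\[
\sum_{l_Q=2^{-j}}\Big(\|S\|\mu(Q)^\kappa+\iint_{Q\times Q}|H(x,y)f(y)g(x)|\,dy\,dx\Big).
\]
This tends to $0$ as $j\to\infty$, because $\kappa>1$. The case $H=0$ gives uniqueness.
\end{proof}

In the rest of this section all kernels are in $L^1_{\rm loc}(\mathbb R^{2n})$. Let $\|H\|$ be the supremum of $|\langle H;f,g\rangle|$ over normalized test pairs. By the lemma, this is the operator norm. It is lower semicontinuous under convergence in $L^1_{\rm loc}$. We write $K_\gamma$ also for the kernel $K_\gamma(x-y)$, and we put $(a\otimes c)(x,y):=a(x)c(y)$. Finally, let $C_\kappa:=(1-2^{1-\kappa})^{-1}$.

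\begin{lemma}\label{l-tri}
Let $\{A_i\}_{i=0}^N$ and $\{B_i\}_{i=0}^N$ each be a family of disjoint measurable sets.
\begin{enumerate}[\rm(i)]
\item If $H_i$ vanishes off $A_i\times B_i$, then $\|\sum_iH_i\|\le\max_i\|H_i\|$.
\item We have $\|\sum_{i\le k}\chi_{A_i\times B_k}H\|\ls\|H\|$, and likewise for the sum over $i\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from H\"older's inequality for sums, since $p'>q'$.

Part (ii) is the Christ--Kiselev lemma, whose proof we recall. Fix a normalized pair. For an interval $J$ of indices put
\[
\nu(J):=\sum_{i\in J}\big(\|\chi_{B_i}fu\|_p^p+\|\chi_{A_i}g/v\|_{q'}^{q'}\big),\qquad
\Lambda(J):=\sum_{i,k\in J,\ i\le k}\langle H;f\chi_{B_k},g\chi_{A_i}\rangle.
\]
Choose $j\in J$ so that $J_-:=\{i\in J:i<j\}$ and $J_+:=\{i\in J:i>j\}$ satisfy $\nu(J_\pm)\le\nu(J)/2$. The pairs $i\le j\le k$ form a rectangle, so
\[
|\Lambda(J)|\le\|H\|\nu(J)^\kappa+|\Lambda(J_-)|+|\Lambda(J_+)|.
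\]
Induction on the length of $J$ gives $|\Lambda(J)|\le C_\kappa\|H\|\nu(J)^\kappa\le2^\kappa C_\kappa\|H\|$. For $i\ge k$, reverse the order of the indices.
\end{proof}

Let $\cR:=\{3Q:Q\text{ dyadic}\}$. The \emph{children} of a cube are the $2^n$ cubes obtained by bisecting its sides. The family $\cR$ splits into $3^n$ classes. Each class is closed under passing to children, and any two of its cubes are nested or disjoint. Indeed, in each coordinate one sorts the intervals $2^j[k,k+3)$ by the residue of $(-1)^jk$ modulo $3$; cf.\ \cite{LN}. A \emph{chain} is a sequence $R_0\supset\dots\supset R_N$ in $\cR$ in which each cube is a child of the preceding one.

\begin{lemma}\label{l-chain}
Let $H_R$, $R\in\cR$, be kernels vanishing off $R\times R$, only finitely many of them nonzero. If $\|\sum_iH_{R_i}\|\le A$ for every chain, then $\|\sum_RH_R\|\ls A$.
\end{lemma}

\begin{proof}
It suffices to work within one class. Fix a normalized pair, and put $\Lambda(R):=\sum_{R'\subset R}\langle H_{R'};f,g\rangle$. We prove
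\[
|\Lambda(R)|\le C_\kappa A\mu(R)^\kappa
\]
by induction on the size of $R$. This is trivial if $R$ is small enough or if $\mu(R)=0$.

Otherwise, the cubes $R'\subset R$ with $\mu(R')>\mu(R)/2$ form a chain. It is finite because $\mu$ is absolutely continuous. By \eqref{e-mu}, this chain contributes at most $A\mu(R)^\kappa$. Every other cube lies in a unique maximal cube $P\subset R$ with $\mu(P)\le\mu(R)/2$. These cubes $P$ are disjoint, so $\sum_P\mu(P)^\kappa\le2^{1-\kappa}\mu(R)^\kappa$. Hence
\[
|\Lambda(R)|\le(1+2^{1-\kappa}C_\kappa)A\mu(R)^\kappa=C_\kappa A\mu(R)^\kappa.
\]
Finally, sum over the maximal cubes with $H_R\ne0$. They are disjoint, so $\sum\mu(R)^\kappa\le2^\kappa$.
\end{proof}

\subsection{A Schur multiplier estimate}
For functions $a$ on a cube $R$ and $F$ on $R\times R$, define
\begin{align*}
\|a\|_R&:=\sup_R|a|+l_R^{\alpha/2}\sup_{x\ne x'\in R}\frac{|a(x)-a(x')|}{|x-x'|^{\alpha/2}},\\
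\|F\|_{V(R)}&:=\inf\Big\{\sum_{k=1}^\infty\|a_k\|_R\|c_k\|_R:\ F=\sum_{k=1}^\infty a_k\otimes c_k\text{ on }R\times R\Big\}.
\end{align*}
Both norms are submultiplicative. If $H$ is the kernel of a compact operator $S$ and $\|F\|_{V(R)}<\infty$, then $\chi_{R\times R}FH$ is the kernel of the compact operator $\sum_k\chi_Ra_kSc_k\chi_R$.

\begin{lemma}\label{l-smooth}
Let $\Psi\in C^\infty(\mathbb R^N\times\mathbb R^N)$, and let $\Theta:R\to\mathbb R^N$ have components with $\|\Theta_j\|_R\le L$. Then $\|\Psi(\Theta(x),\Theta(y))\|_{V(R)}\le C(\Psi,L)$.
\end{lemma}

\begin{proof}
Multiply $\Psi$ by a cutoff equal to $1$ on $[-L,L]^{2N}$, and expand the product in a Fourier series on a larger cube. The coefficients decay rapidly, while $\|e^{i\xi\cdot\Theta}\|_R\le1+NL|\xi|$.
\end{proof}

Fix nonnegative $\phi\in C_c^\infty((-1,1)^n)$ and $\psi\in C_c^\infty((\frac1{24},\frac16))$ such that $\sum_{k\in\mathbb Z^n}\phi(\cdot-k)=1$ and $\sum_{j\in\mathbb Z}\psi(2^jt)=1$ for $t>0$. For $R\in\cR$ put
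\[
\Phi_R(x,y):=\phi\Big(\frac{3(y-c_R)}{l_R}\Big)\psi\Big(\frac{|x-y|}{l_R}\Big).
\]
Then $\Phi_R$ is supported in the part of $R\times R$ where $|x-y|\ge l_R/24$. The supports have bounded overlap, and $\sum_{R\in\cR}\Phi_R=1$ off the diagonal.

\begin{proposition}\label{p-schur}
Let $M$ be a function on $\{x\ne y\}$, and let $\mathcal F\subset\cR$. For every kernel $H$,
\[
\Big\|\sum_{R\in\mathcal F}\Phi_RMH\Big\|\ls\|H\|\sup_{R\in\mathcal F}\|\Phi_RM\|_{V(R)}.
\]
\end{proposition}

\begin{proof}
We may assume that the supremum is less than $1$. By dominated convergence we may also assume that $\mathcal F$ is finite. Put $F_R:=\Phi_RM$ for $R\in\mathcal F$, and $F_R:=0$ otherwise. By Lemma \ref{l-chain}, it is enough to bound $\|\sum_iF_{R_i}H\|$ for a chain $R_0\supset\dots\supset R_N$.

Fix $z\in R_N$. On $R_i\times R_i$, the function $F_{R_i}$ is a countable convex combination of functions $a\otimes c$ with $\|a\|_{R_i},\|c\|_{R_i}\le1$. Since $F_{R_i}(z,z)=0$, it is the same convex combination of the functions $a\otimes c-a(z)c(z)$. Using convexity for each $i$ in turn, we are reduced to proving $\|GH\|\ls\|H\|$ for
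\[
G:=\sum_{i=0}^N\big(a_i\otimes c_i-a_i(z)c_i(z)\big)\chi_{R_i\times R_i},\qquad \|a_i\|_{R_i},\|c_i\|_{R_i}\le1.
\]

Define disjoint sets
\begin{equation}\label{e-ann}
A_i:=R_i\setminus R_{i+1}\ \ (i<N),\qquad A_N:=R_N,\qquad A_i:=\emptyset\ \ (i>N).
\end{equation}
For $d\ge0$ put $a_{i,d}:=(a_i-a_i(z))\chi_{A_{i+d}}$ and $c_{i,d}:=(c_i-c_i(z))\chi_{A_{i+d}}$. If $i+d\le N$, then $A_{i+d}$ and $z$ lie in a cube of side $2^{-d}l_{R_i}$. Hence $|a_{i,d}|,|c_{i,d}|\ls2^{-d\alpha/2}$. Moreover,
\[
G=\sum_{d,d'}\sum_ia_{i,d}\otimes c_{i,d'}+\sum_d\sum_ic_i(z)\,a_{i,d}\otimes\chi_{R_i}+\sum_d\sum_ia_i(z)\,\chi_{R_i}\otimes c_{i,d}.
\]

For fixed $d,d'$, Lemma \ref{l-tri}(i) gives
\[
\Big\|\sum_i(a_{i,d}\otimes c_{i,d'})H\Big\|\ls2^{-(d+d')\alpha/2}\|H\|.
\]
For fixed $d$, the function $\tilde a_d:=\sum_ic_i(z)a_{i,d}$ satisfies $|\tilde a_d|\ls2^{-d\alpha/2}$, and
\[
\sum_ic_i(z)a_{i,d}(x)\chi_{R_i}(y)=\tilde a_d(x)\sum_{i\le k}\chi_{A_{i+d}}(x)\chi_{A_k}(y).
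\]
By Lemma \ref{l-tri}(ii), this term contributes $\ls2^{-d\alpha/2}\|H\|$. The third sum is symmetric to the second. Summing over $d$ and $d'$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t-trans}}
For $b\in\lip$, the kernel of $\com$ is $M_bK_\gamma$, where
\[
M_b(x,y):=\frac{(b(x)-b(y))^m}{|x-y|^{m\alpha}}.
\]
For $R\in\cR$ put
\[
b^R:=\frac{b-b(c_R)}{l_R^\alpha},\qquad
\lambda_R(b):=\sup_{P\subset\overline R}\Big(\frac{l_P}{l_R}\Big)^{\alpha/2}\osc(b;P)\ls\|b\|_{\lip},
\]
where $P$ runs over cubes. Two points $x\ne x'$ of $R$ lie in a closed cube $P_0\subset\overline R$ of side at most $|x-x'|$. If $P_0\supset P_1\supset\cdots$ are successive children shrinking to $x$ or to $x'$, then
\[
|b_{P_{j+1}}-b_{P_j}|\le2^n(l_{P_j}l_R)^{\alpha/2}\lambda_R(b).
\]
Summing over $j$ gives $|b(x)-b(x')|\ls(l_R|x-x'|)^{\alpha/2}\lambda_R(b)$. Thus $\|b^R\|_R\ls\lambda_R(b)$.

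Now write
\[
\Phi_RM_b=\Big[\Phi_R(x,y)\Big(\frac{l_R}{|x-y|}\Big)^{m\alpha}\Big]\,(b^R\otimes1-1\otimes b^R)^m.
\]
The bracket is a fixed smooth function of $(x-c_R)/l_R$ and $(y-c_R)/l_R$. By Lemma \ref{l-smooth}, $\|\Phi_RM_b\|_{V(R)}\ls\lambda_R(b)^m$. Proposition \ref{p-schur} therefore gives
\begin{equation}\label{e-upper}
\Big\|\sum_{R\in\mathcal F}\Phi_RM_bK_\gamma\Big\|\ls\|K_\gamma\|\sup_{R\in\mathcal F}\lambda_R(b)^m\qquad(\mathcal F\subset\cR).
\end{equation}
Taking $\mathcal F=\cR$ proves one inequality.

For the converse we use Assouad's theorem \cite{As}. It provides $N$ and $L$, depending only on $n$ and $\alpha$, and a map $B=(b_1,\dots,b_N):\rn\to\mathbb R^N$ such that
\[
L^{-1}|x-y|^\alpha\le|B(x)-B(y)|\le L|x-y|^\alpha.
\]
For $\alpha=1$ take $B(x)=x$. Put
\[
W_i(x,y):=\frac{(b_i(x)-b_i(y))^m\,|x-y|^{m\alpha}}{\sum_k(b_k(x)-b_k(y))^{2m}},\qquad\text{so that}\quad\sum_iW_iM_{b_i}=1.
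\]
Let $\Theta_R(x):=((x-c_R)/l_R,\,b_1^R(x),\dots,b_N^R(x))$. Its components have bounded norms $\|\cdot\|_R$. The formula for $W_i$ is unchanged if $b_k$ is replaced by $b_k^R$ and $x-y$ by $(x-y)/l_R$. After this replacement, both the denominator and $|x-y|/l_R$ are bounded below on the support of $\Phi_R$. Hence $\Phi_RW_i=\Psi_i(\Theta_R(x),\Theta_R(y))$ for a smooth $\Psi_i$ independent of $R$. Lemma \ref{l-smooth} and Proposition \ref{p-schur}, applied to $H=M_{b_i}K_\gamma$, give
\begin{equation}\label{e-conv}
\|K_\gamma\|\le\sum_{i=1}^N\|W_iM_{b_i}K_\gamma\|\ls\sum_{i=1}^N\|M_{b_i}K_\gamma\|.
\end{equation}
This proves Theorem \ref{t-trans}.\qed

\begin{proposition}\label{p-baire}
Let $\alpha<1$. If $\com$ is bounded for every $b\in\cmo$, then $\Tg$ is bounded.
\end{proposition}

\begin{proof}
The seminorm $\rho_\alpha$ is continuous on $\lip$, so $\cmo$ modulo constants is a Banach space. On this space $b\mapsto\|M_bK_\gamma\|$ is finite and lower semicontinuous. By Baire's theorem it is bounded on a ball, say with centre $b_0$. The identity
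\[
m!\,M_h=\sum_{j=0}^m(-1)^{m-j}\binom mjM_{b_0+jh}
\]
and homogeneity then give $\|M_hK_\gamma\|\le C\|h\|_{\lip}^m$ for all $h\in\cmo$. Since $\alpha<1$, this includes all $h\in C_c^\infty$.

Let $b\in\lip$ with $b(0)=0$, and let $\zeta\in C_c^\infty$ equal $1$ near the origin. Since $|b(x)|\le\|b\|_{\lip}|x|^\alpha$, the functions $\zeta(\cdot/k)b$ are bounded in $\lip$. Mollifying them, we obtain a sequence in $C_c^\infty$ that is bounded in $\lip$ and tends pointwise to $b$. Dominated convergence gives $\|M_bK_\gamma\|<\infty$. Now apply \eqref{e-conv}.
\end{proof}

\section{Necessity of boundedness and compactness of commutators}\label{s-nec}

Here we assume \eqref{e-sob}, $\Omega\ne0$ and $u=v=\omega$. Constants may depend on $\Omega$ and $\omega$. The two propositions below do not require $\Tg$ to be bounded.

\subsection{Lower estimates}
Let $K$ be $K_\beta$ or $K_\gamma$. Let $G$ be the set of Lebesgue points $z\ne0$ of $K$ with $K(z)\ne0$; it is a nonempty cone. Fix $z_0\in G$ and $\eta>0$. By homogeneity, $z=tz_0$ satisfies
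\[
\int_{z+[-1,1]^n}|K-K(z)|\le\eta|K(z)|
\]
for all large $t$. For a cube $Q$ put $P:=Q-l_Qz$ and $k_Q:=K(l_Qz)$. For large $t$ we have ${\rm dist}(P,Q)\ge l_Q$, and by scaling
\begin{equation}\label{e-leb}
\max\Big\{\sup_{x\in Q}\int_P|K(x-y)-k_Q|\,dy,\ \sup_{y\in P}\int_Q|K(x-y)-k_Q|\,dx\Big\}\le\eta|k_Q||Q|.
\end{equation}

We also need the following fact. If $S$ is compact and $\chi_{E_j}\to0$ locally in measure, then
\begin{equation}\label{e-small}
\|\chi_{E_j}S\|\to0\quad\text{and}\quad\|S\chi_{E_j}\|\to0.
\end{equation}
Indeed, multiplication by $\chi_{E_j}$ tends to $0$ strongly on $L^q(\omega^q)$ and on $L^{p'}(\omega^{-p'})$. The convergence is uniform on compact sets, and both $S$ and its adjoint are compact.

\begin{proposition}\label{p-lower}
Let $\omega\in A_{p,q}$ and $b\in L^m_{\rm loc}$. If $S=\com$ is bounded, then
\[
\|b\|_{\lip}^m\ls\|S\|\qquad\text{and}\qquad\rho_\alpha(b)^m\ls\|S\|_e.
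\]
\end{proposition}

\begin{proof}
Use \eqref{e-leb} with $K=K_\beta$ and $\eta^{-1}=2(m+1)3^m$. Put $\Delta(x,y):=(b(x)-b(y))^m$. Let $D$, $D_1(x)$ and $D_2(y)$ be the means of $|\Delta|$ over $Q\times P$, over $y\in P$ and over $x\in Q$, respectively.

Each function $\Delta(\cdot,y)$ lies in the span of $1,b,\dots,b^m$ in $L^1(Q)$. Take an Auerbach basis of this span and extend its coordinate functionals by the Hahn--Banach theorem. This gives at most $m+1$ functions $|g_i|\le\chi_Q$ such that $\|h\|_{L^1(Q)}\le\sum_i|\int hg_i|$ for all $h$ in the span. Apply this to $h=\Delta(\cdot,y)$ and integrate over $y\in P$. We find $|g|\le\chi_Q$ and $|f|\le\chi_P$ with
\[
|\langle\Delta;f,g\rangle|\ge\frac{D|Q|^2}{m+1}.
\]

Next, write $b(x)-b(y)=(b(x)-b(y'))-(b(x')-b(y'))+(b(x')-b(y))$ and average over $(x',y')\in Q\times P$. This gives
\[
|\Delta(x,y)|\le3^{m-1}\big(D_1(x)+D+D_2(y)\big).
\]
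Hence \eqref{e-leb} implies
\[
\iint_{Q\times P}|\Delta(x,y)|\,|K_\beta(x-y)-k_Q|\,dy\,dx\le3^m\eta|k_Q|D|Q|^2.
\]
By the choice of $\eta$,
\[
\Big|\int g\,Sf\Big|\ge\frac{|k_Q|D|Q|^2}{2(m+1)}\sim l_Q^{n+\beta}D.
\]

The cubes $P$ and $Q$ lie in one cube of comparable size. H\"older's inequality and the $A_{p,q}$ condition on that cube give $\|f\omega\|_p\|g/\omega\|_{q'}\ls|Q|^\kappa=l_Q^{n+\gamma}$. Also $l_Q^\alpha\osc(b;Q)\le2|Q|^{-1}\int_Q|b-b_P|\le2D^{1/m}$. Therefore
\begin{equation}\label{e-low}
\osc(b;Q)^m\ls\|\chi_QS\chi_P\|.
\end{equation}
Meyers' theorem now gives the first assertion.

Take $Q_j\to\infty$ with $\osc(b;Q_j)\to\rho_\alpha(b)$, and let $P_j$ be the associated cubes. Along a subsequence, $\chi_{Q_j}$ or $\chi_{P_j}$ tends to $0$ locally in measure. This is clear if the side lengths are bounded. If they tend to infinity, it follows from ${\rm dist}(P_j,Q_j)\to\infty$. By \eqref{e-small}, $\|\chi_{Q_j}S'\chi_{P_j}\|\to0$ along this subsequence for every compact $S'$. Thus \eqref{e-low} gives $\rho_\alpha(b)^m\ls\|S-S'\|$.
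\end{proof}

\begin{proposition}\label{p-sigma}
If $b\in\lip$ and $\com$ is compact, then $b(x)=b(y)$ for all $(x,y)\in\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $b(x_0)\ne b(y_0)$, and let $R$ be a cube containing both points in its interior. Put $\Theta(x):=(x,{\rm Re}\,b(x),{\rm Im}\,b(x))$. There is a smooth $\Psi$ such that $F(x,y):=\Psi(\Theta(x),\Theta(y))$ equals $1/M_b$ on a neighbourhood $U\times V\subset R\times R$ of $(x_0,y_0)$. By Lemma \ref{l-smooth}, $\|F\|_{V(R)}<\infty$. Hence $\chi_{U\times V}K_\gamma=\chi_{U\times V}FM_bK_\gamma$ is the kernel of a compact operator, and $(x_0,y_0)\notin\Sigma$.
\end{proof}

\subsection{The condition on the weight}

\begin{lemma}\label{l-weight}
Suppose that there is no open hemisphere on which $\Omega$ vanishes a.e. If $\Tg:L^p(\omega^p)\to L^q(\omega^q)$ is bounded, then $\omega\in A_{p,q}$.
\end{lemma}

\begin{proof}
Take $K=K_\gamma$. The cone $G$ meets every open half-space whose boundary contains $0$. By the separation theorem, $0$ lies in the convex hull of $G$. So there are $z_1,\dots,z_N\in G$ with $\sum_iz_i=0$. After a common dilation, they all satisfy \eqref{e-leb} with $\eta=1/4$.

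For each cube $Q$ fix a median ${\rm med}(Q)\in(0,\infty)$ of $\omega$ on $Q$. Let $P=Q-l_Qz_i$ and $F:=\{y\in P:\omega(y)\le{\rm med}(P)\}$. Since $|F|\ge|P|/2$, \eqref{e-leb} gives $|\Tg\chi_F|\gtrsim l_Q^\gamma$ on $Q$. The same argument applies to the adjoint and the set $\{x\in Q:\omega(x)\ge{\rm med}(Q)\}$. Boundedness and \eqref{e-sob} then give, for all $Q$ and $i$,
\begin{equation}\label{e-med}
\langle\omega\rangle_{q,Q}\ls{\rm med}(Q-l_Qz_i),\qquad
\langle\omega^{-1}\rangle_{p',Q}\ls\frac1{{\rm med}(Q+l_Qz_i)}.
\end{equation}
In particular, ${\rm med}(Q)\ls{\rm med}(Q-l_Qz_i)$. Iterating this and using $\sum_iz_i=0$, we obtain ${\rm med}(Q\pm l_Qz_1)\sim{\rm med}(Q)$. Now multiply the two inequalities in \eqref{e-med} with $i=1$.
\end{proof}

\section{Sufficiency for the compactness of commutators}\label{s-suf}

Estimate \eqref{e-upper} controls all but finitely many of the pieces $\Phi_RM_bK_\gamma$. To show that each piece is compact, we decompose it along the level sets of $b$. This is the device used to prove spectral synthesis for the diagonal in tensor algebras; cf.\ \cite{Va}.

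\begin{proposition}\label{p-ess}
Let $u,v$ be weights for which $\Tg:L^p(u^p)\to L^q(v^q)$ is bounded. If $b\in\lip$ and $b(x)=b(y)$ for all $(x,y)\in\Sigma$, then
\[
\|\com\|_e\ls\|\Tg\|\,\rho_\alpha(b)^m.
\]
\end{proposition}

\begin{proof}
We begin with an observation. Let $E,F$ be disjoint compact sets with $(E\times F)\cap\Sigma=\emptyset$. Then $\chi_E\Tg\chi_F$ is compact. To see this, cover $E\times F$ by finitely many open sets $U\times V$ with $\chi_U\Tg\chi_V$ compact. Then cut $E$ and $F$ into finitely many pieces, so small that each product of two pieces lies in one of these sets.

Fix $R\in\cR$ and $\delta>0$. Identify $\mathbb C$ with $\mathbb R^2$, and put
\[
E_k:=\{x\in R:b(x)\in\delta(k+[0,1)^2)\},\qquad k\in\mathbb Z^2.
\]
Only finitely many of these sets are nonempty. Let
\[
H_{k,l}:=\chi_{E_k\times E_l}(b(x)-b(y))^mK_\gamma.
\]
If $|k-l|_\infty\ge2$, then $b(x)\ne b(y)$ on $\overline{E_k}\times\overline{E_l}$. The observation and the binomial formula show that $H_{k,l}$ defines a compact operator.

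If $|k-l|_\infty\le1$, then $|b-\delta k|\le3\delta$ on $E_k\cup E_l$. The binomial formula gives $\|H_{k,l}\|\le(6\delta)^m\|K_\gamma\|$. Apply Lemma \ref{l-tri}(i) for each of the nine values of $k-l$. It shows that the sum of these kernels has norm at most $9(6\delta)^m\|K_\gamma\|$.

Letting $\delta\to0$, we conclude that $\chi_{R\times R}(b(x)-b(y))^mK_\gamma$ defines a compact operator. The function $\Phi_R|x-y|^{-m\alpha}$ has finite $V(R)$ norm, so $\Phi_RM_bK_\gamma$ also defines a compact operator.

For each $L$, only finitely many $R\in\cR$ satisfy $l_R+l_R^{-1}+|c_R|\le L$. Applying \eqref{e-upper} to the remaining cubes and letting $L\to\infty$, we get
\[
\|\com\|_e\ls\|K_\gamma\|\limsup_{R\to\infty}\lambda_R(b)^m.
\]
Let $0<\eta<1$. In the definition of $\lambda_R(b)$, the cubes $P$ with $l_P<\eta l_R$ contribute at most $C\eta^{\alpha/2}\|b\|_{\lip}$. The cubes $P\subset\overline R$ with $l_P\ge\eta l_R$ tend to $\infty$ uniformly as $R\to\infty$. Since $\eta$ is arbitrary, $\limsup_{R\to\infty}\lambda_R(b)\le\rho_\alpha(b)$.
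\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
(1) By Lemma \ref{l-weight}, we have $\omega\in A_{p,q}$ in either case. The statement on boundedness follows from Theorem \ref{t-trans} and Proposition \ref{p-lower}. The statements on compactness and on the essential norm follow from Propositions \ref{p-lower}, \ref{p-sigma} and \ref{p-ess}.

(2) Sufficiency follows from (1). Conversely, suppose that \eqref{E} holds. Then $\Tg$ is bounded by Proposition \ref{p-baire}. The functions in $C_c^\infty\subset\cmo$ separate points, so Proposition \ref{p-sigma} gives $\Sigma=\emptyset$.
\end{proof}

The next lemma is how we verify the criterion.

\begin{lemma}\label{l-approx}
Assume \eqref{e-sob} and $\omega\in A_{p,q}$. Suppose that there are $\Omega_j\in L^\infty(\sn)$ with $\|T_{\Omega-\Omega_j,\gamma}\|_{L^p(\omega^p)\to L^q(\omega^q)}\to0$. Then $\Tg$ is bounded and $\Sigma=\emptyset$.
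\end{lemma}

\begin{proof}
The Riesz potential of order $\gamma$ is bounded from $L^p(\omega^p)$ to $L^q(\omega^q)$ by \cite{MW74}. Hence so is each $T_{\Omega_j,\gamma}$, and so is $\Tg$.

Let $U,V$ be disjoint closed cubes. The kernel $H_j$ of $\chi_UT_{\Omega_j,\gamma}\chi_V$ is bounded, so $\omega(x)H_j(x,y)\omega(y)^{-1}\in L^q_x(L^{p'}_y)$. Finite sums of tensor products are dense in this space, and its norm dominates the operator norm from $L^p$ to $L^q$. Thus $\chi_UT_{\Omega_j,\gamma}\chi_V$ is compact. Its norm limit $\chi_U\Tg\chi_V$ is then compact too.
\end{proof}

\section{Optimal conditions on the kernel and the weight}\label{s-expl}

We now prove Theorem \ref{t-expl}. Throughout this section \eqref{e-sob} holds and $n\ge2$. The upper bounds are proved at a single scale and then summed by another application of Lemma \ref{l-chain}.

\begin{lemma}\label{l-sum}
Let $\epsilon>0$. Suppose that for all $R\in\cR$ and all cubes $P\subset R$,
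\[
\|\chi_P(x)\Phi_RK_\gamma\|+\|\chi_P(y)\Phi_RK_\gamma\|\le A\,(l_P/l_R)^\epsilon.
\]
Then $\|K_\gamma\|\le C(n,p,q,\epsilon)A$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subset\cR$ be finite. Put $H_R:=\Phi_RK_\gamma$ for $R\in\mathcal F$, and $H_R:=0$ otherwise. For a chain, with the sets \eqref{e-ann}, we have
\[
\sum_iH_{R_i}=\sum_{d,d'\ge0}\sum_i\chi_{A_{i+d}\times A_{i+d'}}H_{R_i}.
\]
By the hypothesis and Lemma \ref{l-tri}(i), the inner sum has norm at most $A2^{-\epsilon\max(d,d')}$. Sum over $d,d'$, apply Lemma \ref{l-chain}, and let $\mathcal F$ increase to $\cR$.
\end{proof}

\subsection{Proof of Theorem \ref{t-expl}(1)}
Let $\omega\in\alin_{p,q}$. On the lines in the definition of this class, we have $\omega^q\in A_{1+q/p'}$ and $\omega^{-p'}\in A_{1+p'/q}$ with uniform constants. So these functions satisfy uniform reverse H\"older inequalities. This has two consequences. First, $\omega\in\alin_{p_1,q_1}$ for all $(p_1,q_1)$ near $(p,q)$. Second, for some $\epsilon>0$ and all intervals $J\subset I$ on such a line,
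\begin{equation}\label{e-ainf}
\int_J\omega^{-p'}\ls\Big(\frac{|J|}{|I|}\Big)^\epsilon\int_I\omega^{-p'}.
\end{equation}
Below, $\epsilon>0$ may decrease finitely many times.

Put $U_\Omega f(x):=\int_{|z|\le1}\Omega(z)f(x-z)\,dz$, and let $P$ be a cube with $l_P\le1$. We claim that
\begin{equation}\label{e-single}
\|\omega\,U_\Omega(f\chi_P)\|_q\ls l_P^\epsilon\,\|\Omega\|_{L^s}\|f\omega\|_p.
\end{equation}
Assume that $\|f\omega\|_p=1$. Put $t:=q/s$, so that $t'=p'/s$, and let $F:=|f\omega|^{p/t}\omega^{-s}\chi_P$. Then
\[
\|F\|_{L^t(\omega^q)}\le1\qquad\text{and}\qquad|f|\chi_P=F^{1/s}|f\omega|^{p/s'}.
\]
(This splitting is used for the fractional maximal operator in \cite{GPS}.) H\"older's inequality gives
\begin{equation}\label{e-hed}
|U_\Omega(f\chi_P)(x)|^s\le\int_{\sn}|\Omega(\theta)|^sF_\theta(x)\,d\sigma(\theta),\qquad F_\theta(x):=\int_0^1F(x-r\theta)\,dr.
\end{equation}
On a line parallel to $\theta$, the function $F$ is supported in an interval $J$ with $|J|\le\sqrt n\,l_P$. On that line $F_\theta\le\chi_I\int_JF$, where $I$ is concentric with $J$ and has length $|J|+2$. By H\"older's inequality, \eqref{e-ainf} and the $A_{p,q}$ condition on $I$, for almost every such line,
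\begin{align*}
\Big(\int F_\theta^t\omega^q\Big)^{1/t}
&\le\Big(\int_I\omega^q\Big)^{s/q}\Big(\int_J\omega^{-p'}\Big)^{s/p'}\Big(\int F^t\omega^q\Big)^{1/t}\\
&\ls l_P^\epsilon\Big(\int F^t\omega^q\Big)^{1/t}.
\end{align*}
By Fubini's theorem, $\|F_\theta\|_{L^t(\omega^q)}\ls l_P^\epsilon$. Taking the $L^t(\omega^q)$ norm in \eqref{e-hed} and using Minkowski's inequality, we obtain \eqref{e-single}.

Consider the bilinear map $(\Omega,\varphi)\mapsto\omega U_\Omega(\chi_P\varphi/\omega)$. Estimate \eqref{e-single} holds also for $(p_1,q_1)$ near $(p,q)$. So this map sends $L^{s_1}\times L^{p_1}$ to $L^{q_1}$, where $1/s_1=1/p_1'+1/q_1$. Fix $p_1$ and $\varphi$, and apply real interpolation between two values of $s_1$ on either side of $s$. This gives
\[
L^{s,\infty}\times L^{p_1}\to L^{q_1,\infty},\qquad 1/q_1=1/p_1-\gamma/n.
\]
Now fix $\Omega$, and apply the Marcinkiewicz theorem with two values of $p_1$ on either side of $p$. Only four pairs of exponents have been used. Hence \eqref{e-single} holds with $\|\Omega\|_{L^{s,\infty}}$ in place of $\|\Omega\|_{L^s}$.

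We can now check the hypothesis of Lemma \ref{l-sum} with $A\ls\|\Omega\|_{L^{s,\infty}}$. By \eqref{e-sob} and the dilation invariance of $\alin_{p,q}$, we may rescale so that $l_R=1$. Then $|\Phi_RK_\gamma|$ is at most a constant times the kernel of $U_{|\Omega|}$, which gives the bound for $\chi_P(y)\Phi_RK_\gamma$. The bound for $\chi_P(x)\Phi_RK_\gamma$ follows by duality, since $\omega^{-1}\in\alin_{q',p'}$ and the pair $(q',p')$ has the same $s$. Therefore $\|\Tg\|\ls\|\Omega\|_{L^{s,\infty}}$.

Taking $\Omega=1$ and using Lemma \ref{l-weight}, we get $\omega\in A_{p,q}$. If $\Omega\in L_0^{s,\infty}$, then $\Omega\chi_{\{|\Omega|\le j\}}\to\Omega$ in $L^{s,\infty}$. Lemma \ref{l-approx} and Theorem \ref{t-main} now give \eqref{E} when $\Omega\ne0$.\qed

\subsection{Proof of Theorem \ref{t-expl}(2) and (3)}
If $K_\gamma\ge c>0$ on $E\times F$, then testing on nonnegative functions gives
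\begin{equation}\label{e-pos}
\|\chi_E\Tg\chi_F\|\ge c\,\|\omega\|_{L^q(E)}\|\omega^{-1}\|_{L^{p'}(F)}.
\end{equation}
Given $e\in\sn$, we apply this to tubes $\tau=\{re+x':r\in I,\ x'\in D\}$, where $I$ is an interval and $D$ is a ball in $e^\perp$.

(2) By Proposition \ref{p-baire}, $\Tg$ is bounded for every $\Omega\in L^s$. It follows that $\|\Tg\|\ls\|\Omega\|_{L^s}$ for $\Omega\ge0$. Otherwise we could choose unit vectors $\Omega_j\ge0$ in $L^s$ with $\|T_{\Omega_j,\gamma}\|\ge4^j$, and $\sum_j2^{-j}\Omega_j$ would give an unbounded operator.

Let $D$ have radius $\delta|I|$, where $0<\delta<1$, and put $\tau':=\tau+2|I|e$. Let $\Omega$ be the indicator of the set of $\theta$ within distance $2\delta$ of $e$ or $-e$. Then $\|\Omega\|_{L^s}\ls\delta^{(n-1)/s}$, and $K_\gamma\gtrsim|I|^{-n/s}$ on $\tau'\times\tau$ and on $\tau\times\tau'$. By \eqref{e-pos},
\[
\|\omega\|_{L^q(\tau')}\|\omega^{-1}\|_{L^{p'}(\tau)}\ls|\tau|^{1/s},\qquad
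\|\omega\|_{L^q(\tau)}\|\omega^{-1}\|_{L^{p'}(\tau')}\ls|\tau|^{1/s}.
\]
H\"older's inequality gives $\|\omega\|_{L^q(\tau')}\|\omega^{-1}\|_{L^{p'}(\tau')}\ge|\tau|^{1/s}$. Multiplying the two estimates, we therefore obtain
\[
\langle\omega\rangle_{q,\tau}\langle\omega^{-1}\rangle_{p',\tau}\ls1,
\]
uniformly in $e$, $I$ and $D$. For each $I$ with rational endpoints, shrink $D$ to a point and apply the Lebesgue differentiation theorem in $e^\perp$. This gives $\omega\in\alin_{p,q}$.

(3) Since $\Omega\notin L^{s,\infty}_0$, we have $\limsup_{\delta\to0}\delta^{(n-1)/s}h(\delta)>0$. We claim that $(y+te,y)\in\Sigma$ for all $y\in\rn$ and $t>0$.

Let $U$ and $V$ be neighbourhoods of $y+te$ and $y$. Choose a tube $\tau_0\subset V$, with interval $I$ and ball $D_0$, such that $\tau_0+te\subset U$ and $|I|\le t/2$. In the interior of $D_0$ choose a common Lebesgue point of the functions
\[
x'\mapsto\int_I\omega^{-p'}(re+x')\,dr,\qquad x'\mapsto\int_{I+t}\omega^q(re+x')\,dr,
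\]
at which both are positive. Let $\tau_\delta\subset\tau_0$ be the tube with interval $I$ and with the ball of radius $\delta$ about this point. On $(\tau_\delta+te)\times\tau_\delta$ we have $K_\gamma\ge c\,h(4\delta/t)$. So \eqref{e-pos} gives
\[
\|\chi_U\Tg\chi_{\tau_\delta}\|\ge c'\,\delta^{(n-1)/s}h(4\delta/t)
\]
for small $\delta$, with $c,c'>0$ independent of $\delta$. The right side does not tend to $0$. By \eqref{e-small}, $\chi_U\Tg\chi_V$ is not compact, and the claim follows.

Suppose that $\com$ is compact. By Propositions \ref{p-lower} and \ref{p-sigma}, $b\in\cmo$ and $b(y+te)=b(y)$ for all $y$ and all $t>0$. Thus $\osc(b;Q)=\osc(b;Q+te)\to0$ as $t\to\infty$, for every cube $Q$. Hence $b$ is constant.\qed

\subsection{Proof of Theorem \ref{t-expl}(4)}
Write $w=\sum_{j\ge0}w_j$, where $0\le w_j\le2^j$ and the sets $\{w_j>0\}$ are disjoint. For bounded $\Omega$ put $k_\Omega(z):=\psi(|z|)\Omega(z)|z|^{\gamma-n}$. Then
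\[
\widehat{k_\Omega}(\xi)=\int_{\sn}\Omega(\theta)\Gamma(\xi\cdot\theta)\,d\sigma(\theta),\qquad
\Gamma(t):=\int_0^\infty\psi(r)r^{\gamma-1}e^{-irt}\,dr.
\]
The function $\Gamma$ is continuous and vanishes at infinity. So the map sending $\xi$ to $\theta\mapsto\Gamma(\xi\cdot\theta)$ is continuous into $L^1(\sn)$. Since $n\ge2$, this map tends to $0$ as $|\xi|\to\infty$. Its range is therefore relatively compact.

Let $r_i:\sn\to\{-1,1\}$ be a Rademacher sequence. For fixed $j$, the bounded sequence $r_iw_j$ tends weak* to $0$ in $L^\infty$. The convergence is uniform on compact subsets of $L^1$. We can thus choose $\Omega_j:=r_{i(j)}w_j$ so that
\[
\|\widehat{k_{\Omega_j}}\|_\infty\le2^{-j^2}.
\]
Put $\Omega:=\sum_j\Omega_j$. Then $|\Omega|=w$.

Convolution with $k_{\Omega_j}$ has norm at most $2^{-j^2}$ on $L^2$. By Young's inequality, it has norm $\ls2^j$ from $L^{p_1}$ to $L^{q_1}$ whenever $1\le p_1\le q_1\le\infty$. The Riesz--Thorin theorem gives $\vartheta>0$ such that
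\[
\|k_{\Omega_j}*f\|_q\ls2^{j-2\vartheta j^2}\|f\|_p.
\]
For a cube $P$, Young's and H\"older's inequalities also give
\[
\|k_{\Omega_j}*(f\chi_P)\|_q\ls2^j|P|^{1/p'}\|f\|_p,\qquad
\|\chi_P(k_{\Omega_j}*f)\|_q\ls2^j|P|^{1/q}\|f\|_p.
\]
Take the geometric mean of each of these bounds with the preceding one, and rescale. Lemma \ref{l-sum} then yields
\[
\|T_{\Omega_j,\gamma}\|_{L^p\to L^q}\ls2^{j-\vartheta j^2}.
\]

Now let $\omega\in A_{p,q}$. By the reverse H\"older inequality, $\omega^{1+\eta}\in A_{p,q}$ for some $\eta>0$. With the weight $\omega^{1+\eta}$, the operator $T_{\Omega_j,\gamma}$ has norm $\ls2^j$ by \cite{MW74}. Interpolation with change of measure \cite{SW} gives
\[
\|T_{\Omega_j,\gamma}\|_{L^p(\omega^p)\to L^q(\omega^q)}\ls2^{\,j-\vartheta\eta j^2/(1+\eta)}.
\]
These bounds are summable, and $\sum_j\Omega_j$ converges in $L^1(\sn)$. So Lemma \ref{l-approx} applies to the partial sums, and Theorem \ref{t-main} gives \eqref{E}.\qed

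\end{document}
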